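\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{\bf Optimal Stopping under Nonlinear Expectation\\ with Measurable Rewards}
\author{Claude}
\date{Autonomous unpublished manuscript}

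\begin{document}
\maketitle

\begin{abstract}
We study optimal stopping on the space of continuous paths under a supremum of expectations over a nondominated family of measures. Ekren, Touzi and Zhang proved that the first time at which the nonlinear Snell envelope meets the reward is optimal, provided that the reward is bounded and satisfies a uniform continuity condition in the path, the family is weakly compact, and the maturity is an exit time from a convex domain. We prove this with no regularity in the path variable. It suffices that the reward is Borel and, under each measure separately, is of class (D), right-continuous and without negative jumps. The maturity may be any stopping time and the family may depend on the past. Weak compactness is replaced by stability under pasting along increasing sequences of stopping times. For tight families and bounded rewards that are upper semicontinuous in time, a relaxed form of this stability is shown to be necessary and sufficient.
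\end{abstract}

\section{Introduction}

Let $\cP$ be a family of possibly mutually singular probability measures on the space of continuous paths, stable under conditioning and pasting, and let $X$ be a reward process. We are concerned with the problem
\[
Y_0=\sup_{\tau\in\cT}\cE[X_\tau],\qquad \cE[\,\cdot\,]:=\sup_{P\in\cP}E^P[\,\cdot\,],
\]
where $\cT$ is the set of stopping times of the canonical filtration. Write $Y$ for the dynamic value, or nonlinear Snell envelope, and $\tau^*$ for the first time at which $Y=X$. The question is whether $Y$ is an $\cE$-martingale up to $\tau^*$, so that $\tau^*$ is optimal.

For a single measure, the answer is positive under integrability and semicontinuity in time alone, see El Karoui \cite{EK}. In the nondominated case, Ekren, Touzi and Zhang \cite{ETZ} gave a positive answer when $\cP$ is weakly compact and $X$ is bounded and satisfies a one-sided uniform continuity condition in $(t,\om)$. Under further structural conditions on $\cP$, they also allowed the problem to end at the exit time from a convex domain. Their theorem is a basic tool for viscosity solutions of path-dependent PDEs \cite{ETZ1}.

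Our main result, Theorem \ref{thm:main}, is that measurability in $\om$ is enough. We only impose the usual pathwise hypotheses of the linear theory, under each $P$ separately. These hypotheses survive stopping, so arbitrary random maturities are covered. The family need not be closed and may depend on the past. It has to contain the measures obtained by pasting infinitely often along an increasing sequence of stopping times, which is automatic under the axioms of \cite{ETZ}. Theorem \ref{thm:iff} identifies the exact condition of this kind that is needed. Under those axioms, Theorem \ref{thm:exit} also gives the pathwise identity $Y_{\tau^*}=X_{\tau^*}$ for continuous rewards and exit times from arbitrary open sets, without the structural conditions of \cite{ETZ}.

The classical proof lets $\eps\to0$ in the hitting times of $\{Y-X\le\eps\}$. Under $\cE$, each $\eps$ comes with its own measure, and \cite{ETZ} needs continuity in $\om$ in order to pass to a weak limit. We use one measure for all $\eps$. Starting from a nearly optimal pair $(P_0,\sigma_0)$, we keep the measure up to $\sigma_0$, optimize again from there with a smaller error, and repeat. The past is never modified, so only the ordinary Fatou lemma is needed, and $Y=X$ at the limit time. This is a stochastic version of the iteration behind Ekeland's variational principle \cite{Ek} and the ordering principle of Br\'ezis and Browder \cite{BB}. Repeated optimization with decreasing errors is also familiar in gambling theory \cite{DS}. The dynamic programming step follows the measurable selection method of Nutz and van Handel \cite{NvH} and El Karoui and Tan \cite{ET}. This method yields an envelope that is only upper semianalytic, so the measurability of $\tau^*$ requires a separate argument.

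The closest later work is that of Bayraktar and Yao \cite{BY}. They treat maturities given by the hitting time of a continuous index process, allow an upward jump there, and use an approximate pasting condition that is weaker than the one in \cite{ETZ}. Their rewards are still built from bounded uniformly continuous processes. Their statement includes an optimal measure, which need not exist under our assumptions (Example \ref{eg:nomeasure}). Li \cite{Li} treats unbounded quasi-continuous rewards under $G$-expectation with a restricted class of stopping times. Ren and Rosestolato \cite{RR} point to the uniform continuity in \cite{ETZ} as a main obstacle in the theory of path-dependent PDEs. They avoid it by randomizing the stopping time, which allows compactness arguments for rewards that are jointly upper semicontinuous in $(t,\om)$. For a dominated family, rewards that are semicontinuous only in time appear in Ren \cite{Ren}. The game $\inf_\tau\sup_P$ of Nutz and Zhang \cite{NZ} is a different problem and is not considered here.

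Section \ref{sec:setting} describes the families of measures and Section \ref{sec:main} states the results. Measurable rewards are treated in Section \ref{sec:measurable}, and exit times in Section \ref{sec:exit}. Section \ref{sec:sharp} proves the necessary and sufficient condition and gives counterexamples.

\section{Families of measures on the canonical space}\label{sec:setting}

\subsection{The canonical space}

Let $\Omega:=\{\om\in C([0,T],\R^d):\om_0=0\}$, with canonical process $B$ and raw filtration $(\cF_s)$. Let $\cT_t$ be the set of $(\cF_s)$-stopping times with values in $[t,T]$, and $\cT:=\cT_0$. Set
\[
\pi_s(\om):=(s,\om_{\cdot\wedge s}),\qquad \Lambda:=\{\pi_s(\om):s\in[0,T],\ \om\in\Omega\}.
\]
Then $\Lambda$ is closed in $[0,T]\times\Omega$, hence Polish. We call the continuous curve $s\mapsto\pi_s(\om)$ the \emph{trajectory} of $\om$. A path \emph{extends} $(t,\om)\in\Lambda$ if it equals $\om$ on $[0,t]$. A \emph{process} is a function $Z$ on $\Lambda$, and $Z_s:=Z\circ\pi_s$. The Borel processes are the progressively measurable ones.

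We recall some facts from \cite[Chapters IV and VI]{DM}. A Borel map $\tau:\Omega\to[0,T]$ is in $\cT$ if and only if $\tau(\om')=\tau(\om)$ whenever $\om'=\om$ on $[0,\tau(\om)]$ (Galmarino's test). In this case $\cF_\tau=\sigma(\pi_\tau)$, and the trajectory of $\om$ meets the Borel set
\[
\Gamma_\tau:=\{(s,\om)\in\Lambda:\tau(\om)=s\}
\]
exactly at time $\tau(\om)$. If $\tau_n\uparrow\tau$ in $\cT$, then $\cF_\tau=\bigvee_n\cF_{\tau_n}$. Since paths are continuous, every $\tau\in\cT$ is predictable and $\cF_\tau=\cF_{\tau-}$. Thus, for every probability $P$ and $\xi\in L^1(P)$,
\begin{equation}\label{eq:pred}
\lim_{r\uparrow\tau,\ r\in\Q}E^P[\xi|\cF_r]=E^P[\xi|\cF_\tau]\quad P\text{-a.s. on }\{\tau>0\}.
\end{equation}

A \emph{$\tau$-kernel} is an $\cF_\tau$-measurable map $\nu$ from $\Omega$ to the probabilities on $\Omega$ such that each $\nu(\om)$ is carried by the paths extending $\pi_\tau(\om)$. We set $P\otimes_\tau\nu:=\int\nu(\om)P(d\om)$. Regular conditional distributions $P^{\tau,\om}$ given $\cF_\tau$ are always chosen to be $\tau$-kernels.

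We use the Jankov--von Neumann theorem \cite[Proposition 7.49]{BS} in the following form. If $\mu$-almost every section of a Borel subset of a product of Polish spaces is nonempty, then there is a Borel map which selects from these sections $\mu$-almost everywhere. Universally measurable variables are replaced by Borel versions when conditioning.

Let $\cK$ be the Polish space of compact subsets of $\Lambda$. For $K\in\cK$ put
\[
D_K(\om):=\inf\{s:\pi_s(\om)\in K\}\wedge T .
\]
Then $D_K\in\cT$, and $(K,\om)\mapsto D_K(\om)$ is lower semicontinuous, hence Borel. If $K\subset\Gamma_\tau$, then $D_K=\tau$ on $\{\pi_\tau\in K\}$. By inner regularity of the law of $\pi_\tau$,
\begin{equation}\label{eq:param}
\inf_{K\in\cK}P[D_K\ne\tau]=0\quad\text{for every probability $P$ and every }\tau\in\cT.
\end{equation}

\subsection{Stability conditions and nonlinear expectation}

For each $z=(t,\om)\in\Lambda$ we are given a nonempty set $\cP(z)$ of probabilities carried by the paths extending $z$. We write $\cE_z[\xi]:=\sup_{P\in\cP(z)}E^P[\xi]$, and omit $z$ when $t=0$. A property holds $\cP(z)$-q.s.\ if it holds a.s.\ under every $P\in\cP(z)$. A process $Z$ is an \emph{$\cE$-supermartingale} (resp.\ \emph{$\cE$-martingale}) if, for all $z=(t,\om)$ and $\tau\in\cT_t$, the expectations of $Z_\tau$ under $\cP(z)$ exist and $\cE_z[Z_\tau]\le Z(z)$ (resp.\ $=Z(z)$).

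\begin{defn}
A \emph{chain} in $\cP(z)$ is a sequence $(P_n,\sigma_n)_{n\ge0}$ in $\cP(z)\times\cT_t$ such that $\sigma_n\le\sigma_{n+1}$ and $P_{n+1}=P_n$ on $\cF_{\sigma_n}$. A \emph{limit} of the chain is a probability $\bar P$ on $\Omega$ such that $\bar P=P_n$ on $\cF_{\sigma_n}$ for all $n$.
\end{defn}

We consider the following conditions, for all $z=(t,\om)\in\Lambda$, $P\in\cP(z)$ and $\tau\in\cT_t$.
\begin{itemize}
\item[(A1)] The set $\{(y,Q):y\in\Lambda,\ Q\in\cP(y)\}$ is Borel.
\item[(A2)] $P^{\tau,\om'}\in\cP(\pi_\tau(\om'))$ for $P$-a.e.\ $\om'$.
\item[(A3)] If $\nu$ is a $\tau$-kernel with $\nu(\om')\in\cP(\pi_\tau(\om'))$ for $P$-a.e.\ $\om'$, then $P\otimes_\tau\nu\in\cP(z)$.
\item[(A4)] Every chain in $\cP(z)$ has a limit which belongs to $\cP(z)$.
\end{itemize}
The first three are the conditions of \cite{NvH}, with a Borel graph in place of an analytic one.

\begin{lem}\label{lem:chain}
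Every weak cluster point of the measures in a chain is a limit of that chain. In particular, chains have limits if $\cP(z)$ is tight, and {\rm(A4)} holds if the sets $\cP(z)$ are weakly compact.
\end{lem}

\begin{proof}
Let $\bar P$ be a cluster point, fix $n$, and let $K\subset\Gamma_{\sigma_n}$ be compact. The event $\{\pi_{\sigma_n}\in K\}$ consists of the paths whose trajectory meets $K$, so it is closed. It has the same probability under all $P_m$, $m\ge n$. Hence $\bar P[\pi_{\sigma_n}\in K]\ge P_n[\pi_{\sigma_n}\in K]$. By inner regularity, the law of $\pi_{\sigma_n}$ under $\bar P$ is at least its law under $P_n$. Both are probabilities, so they coincide.
\end{proof}

In \cite{ETZ}, one is given nonempty sets $\cP_t$ of probabilities carried by the paths that vanish on $[0,t]$, with the following properties.
\begin{itemize}
\item[(P1)] Each $\cP_t$ is weakly compact.
\item[(P2)] For $P\in\cP_t$ and $\tau\in\cT_t$, the conditional law of $B-B_{\cdot\wedge\tau}$ given $\cF_\tau$ belongs to $\cP_\tau$, $P$-a.s.
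\item[(P3)] Let $s\le t$, $P\in\cP_s$, $Q_i\in\cP_t$, and let $A_i\in\cF_t$, $i\ge1$, be disjoint. If the conditional law of $B-B_{\cdot\wedge t}$ given $\cF_t$ under $P$ is replaced by $Q_i$ on each $A_i$, the resulting measure is in $\cP_s$.
\end{itemize}
It is also assumed there that $\cP_t\subset\cP^L_t$, the set of semimartingale laws with drift bounded by $L$ and diffusion matrix of trace at most $2L$. We shall not need this. The associated family $\cP(t,\om)$ consists of the laws of $\om_{\cdot\wedge t}+B$ under the elements of $\cP_t$. Although (P3) concerns only deterministic times, and no measurability in $t$ is assumed, this setting is a special case of ours.

\begin{prop}\label{prop:axioms}
Conditions {\rm(P1)--(P3)} imply {\rm(A1)--(A4)}.
\end{prop}

\begin{proof}
(A2) follows from (P2), and (A4) from Lemma \ref{lem:chain}.

Fix $R\in\cP_0$, and let $Q$ be carried by the paths vanishing on $[0,t]$. By (P3) and (P2), $Q\in\cP_t$ if and only if the law of $\om_{\cdot\wedge t}+\om'$ under $R(d\om)Q(d\om')$ is in $\cP_0$. This law is continuous in $(t,Q)$. Hence $G:=\{(t,Q):Q\in\cP_t\}$ is closed, which gives (A1).

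To prove (A3), fix a metric $\varrho$ for weak convergence. We claim that there is a sequence $(t_i,Q_i)\in G$ such that, for all $(s,Q)\in G$ and $\delta>0$,
\begin{equation}\label{eq:rightdense}
s\le t_i<s+\delta\quad\text{and}\quad\varrho(Q_i,Q)<\delta\quad\text{for some }i.
\end{equation}
Indeed, for each $U$ in a countable base of the weak topology, let $I_U:=\{s:\cP_s\cap U\neq\emptyset\}$. Take a countable dense subset of $I_U$, and add the countably many points of $I_U$ that are isolated from the right. For each of these points $s$, choose an element of $\cP_s\cap U$. The pairs so obtained satisfy \eqref{eq:rightdense}.

After a translation, we are given $P\in\cP_t$, $\tau\in\cT_t$, and an $\cF_\tau$-measurable $Q(\om)$ with $(\tau,Q)\in G$ a.s. We must show that the law $\wh P$ of $\om_{\cdot\wedge\tau(\om)}+\om'$ under $P(d\om)Q(\om;d\om')$ is in $\cP_t$. Let $i_n(\om)$ be the first index satisfying \eqref{eq:rightdense} for $(\tau(\om),Q(\om))$ and $\delta=1/n$, and choose $N_n$ with $P[i_n>N_n]\le1/n$. The event $\{i_n=i\}$ is in $\cF_\tau$ and is contained in $\{\tau\le t_i\}$, so it is in $\cF_{t_i}$. For $i\le N_n$ in turn, use (P3) to paste $Q_i$ at time $t_i$ on $\{i_n=i\}$. Each operation changes the measure only within that event, and the events are disjoint. This gives $P^n\in\cP_t$.

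For bounded continuous $f$, the map $(s,\om,Q)\mapsto\int f(\om_{\cdot\wedge s}+\om')Q(d\om')$ is continuous, and $(t_{i_n},Q_{i_n})\to(\tau,Q)$ a.s. Therefore $P^n\to\wh P$ weakly, and $\wh P\in\cP_t$.
\end{proof}

\begin{eg}
Condition (A4) does not require closedness. Let $\Theta(y)$, $y\in\Lambda$, be subsets of a fixed bounded set of pairs (drift, diffusion matrix), with Borel graph. Let $\cP(t,\om)$ consist of the laws extending $(t,\om)$ under which $B$ is an It\^o semimartingale after $t$, with differential characteristics in $\Theta(\pi_s)$ for a.e.\ $s\ge t$. Suppose that these sets are nonempty. Conditions (A1)--(A3) follow in the usual way from the measurability of the characteristics and their behaviour under conditioning and pasting \cite{NN1,NN2}. By tightness, a chain has a limit $\bar P$. Under $\bar P$, the characteristics lie in $\Theta$ up to each $\sigma_n$, hence up to $\sigma:=\lim\sigma_n$. Pasting a measurable selection of $\cP(\pi_\sigma)$ at $\sigma$ gives a limit in $\cP(t,\om)$.
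\end{eg}

\section{The nonlinear Snell envelope}\label{sec:main}

\begin{assum}\label{ass:X}
The process $X:\Lambda\to\R$ is Borel, and for every $z=(t,\om)\in\Lambda$ and $P\in\cP(z)$:

{\rm(i)} the family $\{X_\tau:\tau\in\cT_t\}$ is uniformly integrable under $P$;

{\rm(ii)} $P$-a.s., $\limsup_{u\uparrow s}X_u\le X_s$ for all $s\in(t,T]$.
\end{assum}

No uniformity in $P$ is required. For $z=(t,\om)$ define
\begin{equation}\label{eq:Y}
Y(z):=\sup_{\tau\in\cT_t}\cE_z[X_\tau]\in(-\infty,\infty],\qquad
\tau^*_t:=\inf\{s\ge t:Y_s=X_s\}.
\end{equation}
Clearly $Y\ge X$ and $Y_T=X_T$. Given $P\in\cP(z)$, we call $\sigma\in\cT_t$ a \emph{$P$-contact time} if $Y_\sigma=X_\sigma$, $P$-a.s.

\begin{thm}[Measurable rewards]\label{thm:main}
Let {\rm(A1)--(A4)} and Assumption \ref{ass:X} hold. Fix $z=(t,\om)\in\Lambda$ and write $\tau^*:=\tau^*_t$.

{\rm(i)} $Y$ is the smallest $\cE$-supermartingale dominating $X$, and
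\begin{equation}\label{eq:contact}
Y(z)=\sup\big\{E^P[X_\sigma]:P\in\cP(z),\ \sigma\text{ is a $P$-contact time}\big\}.
\end{equation}

{\rm(ii)} Under each $P\in\cP(z)$, $\tau^*$ is a.s.\ equal to an $(\cF_{s+})$-stopping time. If the paths of $X$ are upper semicontinuous on $[t,T]$, $\cP(z)$-q.s., then $Y(z)\le\cE_z[X_{\tau^*}]$.

{\rm(iii)} If the paths of $X$ are right-continuous on $[t,T]$, $\cP(z)$-q.s., then
\begin{equation}\label{eq:mart}
Y(z)=\cE_z\big[X_{\tau^*}\one_{\{\tau^*<\theta\}}+Y_\theta\one_{\{\tau^*\ge\theta\}}\big]\quad\text{for all }\theta\in\cT_t.
\end{equation}
In particular, $\tau^*$ is optimal: $Y(z)=\cE_z[X_{\tau^*}]$.

{\rm(iv)} If, in the situation of {\rm(iii)}, $Y_{\tau^*}=X_{\tau^*}$ holds $\cP(z)$-q.s., then $Y(z)=\cE_z[Y_{\theta\wedge\tau^*}]$ for all $\theta\in\cT_t$, and the supremum in \eqref{eq:Y} is attained in $\cT_t$.
\end{thm}

Identity \eqref{eq:mart} is the $\cE$-martingale property of $Y$ up to $\tau^*$. Its form allows for a downward jump of $Y$ immediately after $\tau^*$, which can occur (Example \ref{eg:germ}). For right-continuous $X$, admitting $(\cF_{s+})$-stopping times does not change the value, since such a time $\tau$ is the decreasing limit of $(\tau+1/n)\wedge T\in\cT$.

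\begin{rem}\label{rem:H}
Let $H\in\cT$ be arbitrary. If $X$ satisfies Assumption \ref{ass:X}, so does $X_{\cdot\wedge H}$, and right-continuity is preserved. If $X$ is bounded and c\`adl\`ag with nonnegative jumps, so is
\begin{equation}\label{eq:hatX}
\wh X_s:=X_s\one_{\{s<H\}}+X_{H-}\one_{\{s\ge H\}},\qquad X_{0-}:=X_0,
\end{equation}
and this remains true if an upward jump is added at $H$. Theorem \ref{thm:main} thus applies to every random maturity, and in particular to the rewards of \cite{ETZ,BY}.

It also provides the contact points used for path-dependent PDEs. Let $u$ be a bounded Borel process with paths that are upper semicontinuous from the left, and suppose $u_0>\cE[u_H]$. By \eqref{eq:contact} for $X=u_{\cdot\wedge H}$, there is a $P$-contact time $\sigma$ with $P[\sigma<H]>0$. Hence there is $y=(s,\om)$ with $s<H(\om)$ and $u(y)=\sup_{\tau\in\cT_s}\cE_y[u_{\tau\wedge H}]$.
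\end{rem}

Our second result shows that, in the setting of \cite{ETZ}, one-sided semicontinuity of $X$ rules out a jump of $Y$ after $\tau^*$. We assume that
\begin{equation}\label{eq:lsc}
X(s,\om)\le\liminf_{n\to\infty}X(s_n,\om^n)\quad\text{whenever }(s_n,\om^n)\to(s,\om)\text{ in $\Lambda$ and }s_n\ge s.
\end{equation}

\begin{thm}[Exit times]\label{thm:exit}
Let {\rm(P1)--(P3)} hold. Let $X$ be a bounded Borel c\`adl\`ag process with nonnegative jumps satisfying \eqref{eq:lsc}. Let $O\subset\Lambda$ be an open set containing $(0,0)$, and $H:=\inf\{s:\pi_s\notin O\}$, with $\inf\emptyset=\infty$. Define $\wh X$ by \eqref{eq:hatX}, and let $\wh Y$ and $\wh\tau^*$ be its envelope and first hitting time from time $0$.

Then $\wh Y$ is an $\cE$-supermartingale, $\wh Y_{\wh\tau^*}=\wh X_{\wh\tau^*}$ on every path, and $\wh Y_{\cdot\wedge\wh\tau^*}$ is an $\cE$-martingale. Moreover, $\wh Y_0=\cE[\wh X_{\wh\tau^*}]=\max_{\tau\in\cT}\cE[\wh X_\tau]$.
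\end{thm}

The uniform continuity condition of \cite{ETZ} implies \eqref{eq:lsc}. The choices $O=\Lambda$ and $O=\{(s,\om):s<t_0,\ \om_s\in O'\}$ correspond to Theorems 3.3 and 3.5 there. Neither the convexity of $O'$ nor Assumption 3.4 of \cite{ETZ} is needed. In this generality we do not assert that $\wh\tau^*$ is Borel on all of $\Omega$. The proof shows that, for any countably many measures in $\cP$, it agrees a.s.\ with a single element of $\cT$.

The last result determines how far (A4) can be weakened. The limit of a chain need not belong to the family, but it must be dominated by the nonlinear expectation.

\begin{thm}[A necessary and sufficient condition]\label{thm:iff}
Let {\rm(A1)--(A3)} hold, let $z=(t,\om)$, and suppose that $\cP(z)$ is tight. The following are equivalent.

{\rm(a)} \eqref{eq:contact} holds for every bounded Borel $X$ with upper semicontinuous paths.

{\rm(b)} $Y(z)\le\cE_z[X_{\tau^*_t}]$ for every bounded Borel $X$ with upper semicontinuous paths.

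{\rm(c)} For every chain $(P_n,\sigma_n)$ in $\cP(z)$ with limit $\bar P$, and with $\sigma:=\lim\sigma_n$, we have $E^{\bar P}[\xi]\le\cE_z[\xi]$ for all bounded $\cF_\sigma$-measurable $\xi$.
\end{thm}

\section{Optimal stopping of measurable rewards}\label{sec:measurable}

In this section we assume (A1)--(A3) and Assumption \ref{ass:X}, and fix $z\in\Lambda$ with time coordinate $t$. Condition (A4) enters only through Proposition \ref{prop:contact}.

\subsection{Dynamic programming}

\begin{lem}\label{lem:improve}
The function $Y$ is upper semianalytic, hence universally measurable. Let $P\in\cP(z)$, $\theta\in\cT_t$, and let $g$ be a real Borel process with $g_\theta<Y_\theta$, $P$-a.s. Then there are $P'\in\cP(z)$ and $\theta'\in\cT_t$ such that $\theta'\ge\theta$, $P'=P$ on $\cF_\theta$, and
\[
E^{P'}[X_{\theta'}|\cF_\theta]\ge X_\theta\vee g_\theta\quad\text{a.s.}
\]
\end{lem}

\begin{proof}
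For $y=(s,\om)\in\Lambda$, $Q\in\cP(y)$ and $K\in\cK$, let $J(y,Q,K):=E^Q[X_{s\vee D_K}]$. This is a Borel function on a Borel set, by (A1) and \cite[Proposition 7.29]{BS}. By \eqref{eq:param} and uniform integrability, $Y(y)=\sup_{Q,K}J(y,Q,K)$. Thus the sets $\{Y>a\}$ are projections of Borel sets, and $Y$ is upper semianalytic.

Consider the Borel set $\{(y,Q,K):Q\in\cP(y),\ J(y,Q,K)\ge X(y)\vee g(y)\}$. Its section at $y$ is nonempty if $g(y)<Y(y)$. This is clear when $Y(y)>X(y)$, and otherwise we may take $K=\{y\}$. Choose a Borel selector $y\mapsto(Q_y,K_y)$ on a Borel set of full measure for the law of $\pi_\theta$. Outside that set, let $K_y=\emptyset$ and let $Q_y$ be the Dirac mass at the stopped path. Define
\[
\nu(\om):=Q_{\pi_\theta(\om)},\qquad P':=P\otimes_\theta\nu,\qquad
\theta'(\om):=\theta(\om)\vee D_{K_{\pi_\theta(\om)}}(\om).
\]
Then $P'\in\cP(z)$ by (A3), and $\theta'\in\cT_t$ by Galmarino's test. Finally, $E^{P'}[X_{\theta'}|\cF_\theta]=J(\pi_\theta,Q_{\pi_\theta},K_{\pi_\theta})$ a.s.
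\end{proof}

\begin{lem}\label{lem:super}
Let $P\in\cP(z)$ and $\theta\le\tau$ in $\cT_t$. Then $E^P[Y_\tau]\le Y(z)$ and $E^P[Y_\tau|\cF_\theta]\le Y_\theta$ a.s. The same holds for $Y\wedge k$ in place of $Y$, for every constant $k$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:improve} at $\tau$, with $g$ a Borel version of $Y\wedge n-2^{-n}$ for the law of $\pi_\tau$. It gives $E^P[X_\tau\vee(Y_\tau\wedge n-2^{-n})]\le Y(z)$, and the first inequality follows by monotone convergence. By (A2), we may apply this inequality to $P^{\theta,\om}$ and $\tau\vee\theta(\om)$, for a.e.\ $\om$. This proves the second one. The last assertion is Jensen's inequality.
\end{proof}

\subsection{Construction of contact times}

Let $(P_0,\sigma_0)\in\cP(z)\times\cT_t$. Repeated use of Lemma \ref{lem:improve} produces a chain $(P_n,\sigma_n)$ in $\cP(z)$ such that
\begin{equation}\label{eq:iter}
E^{P_{n+1}}[X_{\sigma_{n+1}}|\cF_{\sigma_n}]\ge X_{\sigma_n}\vee\big(Y_{\sigma_n}\wedge n-2^{-n}\big)\quad P_{n+1}\text{-a.s.}
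\end{equation}
A limit of the chain agrees with $P_{n+1}$ on $\cF_{\sigma_{n+1}}$. Hence \eqref{eq:iter} holds under that limit for all $n$ simultaneously.

\begin{prop}\label{prop:contact}
Assume {\rm(A4)}. For every $(P_0,\sigma_0)\in\cP(z)\times\cT_t$, there are $P\in\cP(z)$ and a $P$-contact time $\sigma\ge\sigma_0$ such that $P=P_0$ on $\cF_{\sigma_0}$ and $E^P[X_\sigma]\ge E^{P_0}[X_{\sigma_0}]$.
\end{prop}

\begin{proof}
Let $P\in\cP(z)$ be a limit of the chain above, and $\sigma:=\lim\sigma_n\in\cT_t$. By \eqref{eq:iter}, $E^P[X_{\sigma_n}]$ is nondecreasing. Assumption \ref{ass:X} and Fatou's lemma give
\[
E^{P_0}[X_{\sigma_0}]\le\lim_n E^P[X_{\sigma_n}]\le E^P[X_\sigma].
\]
For $k\le n$, Lemma \ref{lem:super} and \eqref{eq:iter} yield
\[
E^P[Y_\sigma\wedge k]\le E^P[Y_{\sigma_n}\wedge k]\le E^P[X_{\sigma_{n+1}}]+2^{-n}\le E^P[X_\sigma]+2^{-n}.
\]
Letting $n\to\infty$ and then $k\to\infty$, we obtain $E^P[Y_\sigma]\le E^P[X_\sigma]<\infty$. Since $Y\ge X$, it follows that $Y_\sigma=X_\sigma$ a.s.
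\end{proof}

\subsection{Measurability of the first hitting time}

We only know that $\{Y=X\}$ is coanalytic, so the debut theorem does not apply to it. We shall replace $Y$ by a Borel minorant which agrees with it at every stopping time. Throughout this subsection, $P\in\cP(z)$ is fixed.

\begin{lem}\label{lem:minorant}
There is a Borel process $V$ such that $X\le V\le Y$ on $\Lambda$ and $V_\tau=Y_\tau$, $P$-a.s., for every $\tau\in\cT_t$.
\end{lem}

\begin{proof}
Let $\cV$ be the set of Borel processes $V$ with $X\le V\le Y$. It is stable under countable suprema. For each $\tau\in\cT_t$ there is $V^\tau\in\cV$ with $V^\tau_\tau=Y_\tau$ a.s. Indeed, take $V^\tau=Y$ on a Borel set of full measure for the law of $\pi_\tau$ on which $Y$ is Borel, and $V^\tau=X$ elsewhere. Let $I:=(\Q\cap[t,T])\cup\{t,T\}$.

\emph{Step 1.} We construct a version of the prediction process \cite{Kn}. Let $(f_j)$ be a sequence of bounded continuous functions separating the probabilities on $\Omega$. Define Borel processes by $m^j_0:=E^P[f_j]$ and
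\[
m^j_s:=\limsup_{r\uparrow s,\ r\in\Q}E^P[f_j|\cF_r],\qquad s>0.
\]
The Borel injection $Q\mapsto(E^Q[f_j])_j$ has a Borel image and a Borel inverse. Let $P_y$ be the preimage of $(m^j(y))_j$ when it exists, and $P_y:=P$ otherwise. Then $y\mapsto P_y$ is Borel. By \eqref{eq:pred}, for every $\tau\in\cT_t$ we have $P_{\pi_\tau(\om)}=P^{\tau,\om}$ for a.e.\ $\om$.

For $y=(s,\om)$, put
\[
U(y):=X(y)\vee\sup_{r\in I,\ r\ge s}E^{P_y}[V^r_r]\quad\text{if }P_y\in\cP(y),
\]
and $U(y):=X(y)$ otherwise. By (A1) and Lemma \ref{lem:super}, $U\in\cV$. By (A2), for all $\tau\in\cT_t$ and $r\in I$,
\begin{equation}\label{eq:U}
U_\tau\ge E^P[Y_r|\cF_\tau]\quad\text{a.s. on }\{\tau\le r\}.
\end{equation}

\emph{Step 2.} For $k\in\mathbb N$, let $Z^k:=Y\wedge k$. By Lemma \ref{lem:super}, $(Z^k_r)_{r\in I}$ is an integrable supermartingale. Hence it a.s.\ has one-sided limits $Z^k_{s-}$ and $Z^k_{s+}$ along $I$ at all $s\in(t,T)$. The times where these differ are the jump times of a c\`adl\`ag process, and are covered by countably many random variables $S$.

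For each such $S$, the essential supremum of the events $\{\tau=S\}$, $\tau\in\cT_t$, is the union of countably many of them. Collect the corresponding stopping times, for all $k$ and $S$, together with the constants $t$ and $T$, in a countable set $\cS\subset\cT_t$. Then, for any $\tau\in\cT_t$, a.s.\ on the event
\[
A:=\bigcap_{\rho\in\cS}\{\tau\ne\rho\}\in\cF_\tau,
\]
we have $t<\tau<T$ and $Z^k_{\tau-}=Z^k_{\tau+}$ for all $k$.

\emph{Step 3.} Set $V:=U\vee\sup_{\rho\in\cS}V^\rho\in\cV$, and fix $\tau\in\cT_t$. Outside $A$ we have $V_\tau=Y_\tau$ a.s. It remains to show that $Y_\tau\le U_\tau$ a.s.\ on $A$.

For $r\in I$, Lemma \ref{lem:super} gives $E^P[Z^k_\tau|\cF_r]\le Z^k_r$ on $\{r<\tau\}$. Letting $r\uparrow\tau$ and using \eqref{eq:pred}, we get $Z^k_\tau\le Z^k_{\tau-}=Z^k_{\tau+}$ a.s.\ on $A$. Let $\tau_n:=2^{-n}(\lfloor2^n\tau\rfloor+1)\wedge T$. These stopping times are $\cF_\tau$-measurable and take finitely many values, all in $I$. The variables $Z^k_{\tau_n}$ lie between $X_{\tau_n}\wedge k$ and $k$, so they are uniformly integrable. For $A'\in\cF_\tau$ with $A'\subset A$, we deduce from \eqref{eq:U} that
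\[
E^P[Z^k_\tau\one_{A'}]\le E^P[Z^k_{\tau+}\one_{A'}]=\lim_nE^P[Z^k_{\tau_n}\one_{A'}]\le E^P[U_\tau\one_{A'}].
\]
Thus $Z^k_\tau\le U_\tau$ a.s.\ on $A$, and we let $k\to\infty$.
\end{proof}

\begin{prop}\label{prop:approx}
There is a nonincreasing sequence of $P$-contact times $\rho_n$ converging to $\tau^*_t$, $P$-a.s.
\end{prop}

\begin{proof}
Take $V$ from Lemma \ref{lem:minorant}, and let $C:=\{(s,\om)\in\Lambda:s\ge t,\ V(s,\om)=X(s,\om)\}$. This Borel set contains all points with $s\ge t$ at which $Y=X$, in particular all points with $s=T$. Its debut $\rho:=\inf\{s:\pi_s\in C\}$ is universally measurable, and $\rho\le\tau^*_t$.

By measurable selection, there are Borel random times $s_n$ such that $\pi_{s_n}\in C$ and $s_n\le\rho+2^{-n}$ a.s. Choose compact sets $K_n\subset C$ with $P[\pi_{s_n}\in K_n]\ge1-2^{-n}$. At the time $D_{K_n}\in\cT_t$ the trajectory is in $C$, so that $X=V=Y$ a.s.\ at this time. Hence $\rho_n:=\min_{j\le n}D_{K_j}$ is a $P$-contact time, and $\rho\le\tau^*_t\le\rho_n$ a.s. Since $P[\rho_n>\rho+2^{-n}]\le2^{-n}$, we have $\rho_n\downarrow\rho$ a.s.
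\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

(i) By Lemma \ref{lem:super}, $Y$ is an $\cE$-supermartingale. Any $\cE$-supermartingale $Z\ge X$ satisfies $Z(z)\ge\cE_z[Z_\tau]\ge\cE_z[X_\tau]$ for all $\tau\in\cT_t$, so $Z\ge Y$. Identity \eqref{eq:contact} follows from Proposition \ref{prop:contact}.

(ii) The first assertion follows from Proposition \ref{prop:approx}. Let $\sigma$ be a $P$-contact time. Then $\sigma\ge\tau^*$ a.s., so the $P$-contact times $\rho_n\wedge\sigma$ decrease to $\tau^*$ a.s. By Lemma \ref{lem:super},
\[
E^P[X_\sigma]=E^P[Y_\sigma]\le E^P[Y_{\rho_n\wedge\sigma}]=E^P[X_{\rho_n\wedge\sigma}].
\]
Upper semicontinuity, uniform integrability and Fatou's lemma give $E^P[X_\sigma]\le E^P[X_{\tau^*}]$. We conclude by \eqref{eq:contact}.

(iii) Let $R$ be the random variable on the right side of \eqref{eq:mart}, and fix $P\in\cP(z)$. By right-continuity,
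\[
Y_{\rho_n\wedge\theta}=X_{\rho_n}\one_{\{\rho_n<\theta\}}+Y_\theta\one_{\{\rho_n\ge\theta\}}\longrightarrow R\quad P\text{-a.s.}
\]
These variables are bounded below by the uniformly integrable sequence $X_{\rho_n\wedge\theta}$. Fatou's lemma and Lemma \ref{lem:super} give $E^P[R]\le Y(z)$.

The event $\{\tau^*\ge\theta\}$ is a.s.\ equal to $\bigcap_n\{\rho_n\ge\theta\}\in\cF_\theta$. Therefore Lemma \ref{lem:super} also gives $E^P[X_{\rho_n}\one_{\{\tau^*\ge\theta\}}]\le E^P[Y_\theta\one_{\{\tau^*\ge\theta\}}]$, and in the limit $E^P[X_{\tau^*}]\le E^P[R]$. Together with (ii),
\[
Y(z)\le\cE_z[X_{\tau^*}]\le\cE_z[R]\le Y(z).
\]

(iv) Now $R=Y_{\theta\wedge\tau^*}$ q.s., which proves the first assertion. Choose $P_j\in\cP(z)$, $j\ge1$, with $E^{P_j}[X_{\tau^*}]\to Y(z)$, and put $\mu:=\sum_j2^{-j}P_j$. Then $\tau^*$ is $\mu$-measurable and $Y_{\tau^*}=X_{\tau^*}$, $\mu$-a.s. By Lusin's theorem, there are compact sets $L_n\subset\Omega$ with $\mu[\bigcup_nL_n]=1$, on each of which $\tau^*$ is continuous and $Y_{\tau^*}=X_{\tau^*}$.

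The sets $K_n:=\pi_{\tau^*}(L_n)$ are compact. If the trajectory of $\om'$ meets $\bigcup_nK_n$ at time $s$, then $\om'$ agrees on $[0,s]$ with a path whose first contact in $[t,T]$ occurs at $s$, so that $\tau^*(\om')=s$. Each trajectory therefore meets $\bigcup_nK_n$ at most once. It follows that the Borel map $\tau:=\inf_nD_{K_n}$ passes Galmarino's test and equals $\tau^*$ on $\bigcup_nL_n$. Hence $\tau\in\cT_t$ and $\cE_z[X_\tau]=Y(z)$. \qed

\section{Optimal stopping up to an exit time}\label{sec:exit}

We work under the hypotheses of Theorem \ref{thm:exit}. The process $\wh X$ is bounded, Borel and c\`adl\`ag with nonnegative jumps. By Proposition \ref{prop:axioms}, Theorem \ref{thm:main} applies to it, and we only have to show that the infimum defining $\wh\tau^*$ is attained.

\begin{lem}\label{lem:rlsc}
For every $\om\in\Omega$ and $t<T$, we have $\wh Y_t(\om)\le\liminf_{s\downarrow t}\wh Y_s(\om)$.
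\end{lem}

\begin{proof}
If $t\ge H(\om)$, then $\wh Y_s(\om)=X_{H-}(\om)$ for all $s\ge t$. Suppose $t<H(\om)$, and let $P\in\cP(\pi_t(\om))$ and $\tau\in\cT_t$. We must show that
\begin{equation}\label{eq:goal}
E^P[\wh X_\tau]\le\liminf_{s\downarrow t}\wh Y_s(\om).
\end{equation}
Let $H_m:=t\vee\inf\{s:\operatorname{dist}(\pi_s,O^c)\le1/m\}$. On the paths extending $\pi_t(\om)$, we have $\tau\wedge H_m<H$ and $\wh X_{\tau\wedge H_m}\to\wh X_\tau$. By bounded convergence under $P$, we may therefore assume that $\tau<H$, $P$-a.s.

For $s>t$, let $\Phi_s(\om'):=\om_{\cdot\wedge s}+\om'-\om'_{\cdot\wedge s}$, and
\[
y_s(\om'):=\pi_{\tau(\om')\vee s}\big(\Phi_s(\om')\big).
\]
By (P2), for $P$-a.e.\ $\om'$ the image of $P^{s,\om'}$ under $\Phi_s$ belongs to $\cP(\pi_s(\om))$. Use this image together with the stopping time $\om''\mapsto s\vee\tau(\om'_{\cdot\wedge s}+\om''-\om''_{\cdot\wedge s})$ in the definition of $\wh Y_s(\om)$. We obtain $\wh Y_s(\om)\ge E^{P^{s,\om'}}[\wh X(y_s)]$. Integrating in $\om'$ gives
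\[
\wh Y_s(\om)\ge E^P[\wh X(y_s)].
\]
As $s\downarrow t$, we have $y_s\to\pi_\tau$, $P$-a.s., and the time coordinate of $y_s$ is at least $\tau$. The limit lies in the open set $\{(u,\om')\in\Lambda:u<H(\om')\}$, on which $\wh X=X$. Now \eqref{eq:goal} follows from \eqref{eq:lsc} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exit}]
Fix a path, and suppose that $\wh Y_{s_n}=\wh X_{s_n}$ for times $s_n>\wh\tau^*$ decreasing to $\wh\tau^*$. By Lemma \ref{lem:rlsc} and right-continuity,
\[
\wh Y_{\wh\tau^*}\le\liminf_n\wh X_{s_n}=\wh X_{\wh\tau^*}.
\]
Hence $\wh Y_{\wh\tau^*}=\wh X_{\wh\tau^*}$ on every path. The same argument applies to the first hitting time after any $t$.

Let $z=(t,\om)$. If $t>\wh\tau^*(\om)$, then $\wh Y_{\cdot\wedge\wh\tau^*}$ is constant after $t$ on all paths extending $z$. If $t\le\wh\tau^*(\om)$, then on these paths $\wh\tau^*$ is the first hitting time after $t$, and Theorem \ref{thm:main}(iv) applies. This proves the $\cE$-martingale property. The remaining assertions follow from parts (i), (iii) and (iv) of that theorem.
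\end{proof}

\section{Sharpness of the assumptions}\label{sec:sharp}

\subsection{Proof of Theorem \ref{thm:iff}}

The implication (a)$\Rightarrow$(b) is the proof of Theorem \ref{thm:main}(ii), which uses (A4) only through \eqref{eq:contact}.

\medskip\noindent
\emph{Proof that {\rm(c)} implies {\rm(a)}.} Let $|X|\le c$ and $(P_0,\sigma_0)\in\cP(z)\times\cT_t$. Take a chain satisfying \eqref{eq:iter}. By Lemma \ref{lem:chain} it has a limit $\bar P$. Let $\sigma:=\lim\sigma_n$. From \eqref{eq:iter}, by Fatou's lemma and by summing over $n$, we get
\[
E^{P_0}[X_{\sigma_0}]\le E^{\bar P}[X_\sigma],\qquad \sum_nE^{\bar P}[Y_{\sigma_n}-X_{\sigma_n}]<\infty.
\]
Choose Borel processes $N^n$ with $Y\le N^n\le c$ on $\Lambda$ and $N^n_{\sigma_n}=Y_{\sigma_n}$, $\bar P$-a.s. Then the event $A:=\{N^n_{\sigma_n}-X_{\sigma_n}\to0\}$ belongs to $\cF_\sigma$, and $\bar P[A]=1$.

Let $P\in\cP(z)$ be arbitrary. Since $\cF_\sigma=\bigvee_n\cF_{\sigma_n}$, Lemma \ref{lem:super} gives, $P$-a.s.\ on $A$,
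\[
Y_\sigma=\lim_nE^P[Y_\sigma|\cF_{\sigma_n}]\le\liminf_nN^n_{\sigma_n}\le\limsup_nX_{\sigma_n}\le X_\sigma .
\]
Thus $\sigma':=\sigma\one_A+T\one_{A^c}$ is a $P$-contact time for every $P\in\cP(z)$. Applying (c) to $\xi:=X_\sigma\one_A-c\one_{A^c}\le X_{\sigma'}$, we find
\[
E^{P_0}[X_{\sigma_0}]\le E^{\bar P}[\xi]\le\cE_z[\xi]\le\cE_z[X_{\sigma'}].
\]
As $(P_0,\sigma_0)$ is arbitrary, \eqref{eq:contact} follows.

\medskip\noindent
\emph{Proof that {\rm(b)} implies {\rm(c)}.} Suppose that (c) fails for some chain $(P_n,\sigma_n)$, limit $\bar P$ and variable $\xi$. We may assume $\xi=g(\pi_\sigma)$ with $g$ Borel and $0\le g\le1$. We shall construct a reward for which (b) fails.

\emph{Step 1.} Each $\sigma-\sigma_n$ is a Borel function of $\pi_\sigma$. By the theorems of Lusin and Egorov, there are a compact set $K\subset\Gamma_\sigma$ and constants $\delta_n\to0$ such that $g$ is continuous on $K$, $\sigma-\sigma_n\le\delta_n$ on $\{\pi_\sigma\in K\}$, and $h:=g\one_K$ satisfies
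\begin{equation}\label{eq:gap}
E^{\bar P}[h(\pi_\sigma)]>\cE_z[\xi]+\eps T\quad\text{for some }\eps>0.
\end{equation}
For $y=(s,\om)\in\Gamma_{\sigma_n}$, define
\[
m_n(y):=E^{\bar P^{\sigma_n,\om}}[h(\pi_\sigma)],\qquad \kappa_n(y):=(P_{n+1})^{\sigma_n,\om}.
\]
Note that $m_n=h$ on $\Gamma_{\sigma_n}\cap\Gamma_\sigma$. We claim that, on every path $\om$,
\begin{equation}\label{eq:usc}
\limsup_nm_n(\pi_{\sigma_n}(\om))\le h(\pi_\sigma(\om)).
\end{equation}
Indeed, $m_n(\pi_{\sigma_n}(\om))$ is at most the supremum of $h(\pi_\sigma(\om'))$ over the paths $\om'$ extending $\pi_{\sigma_n}(\om)$. Suppose that, along a subsequence, $\om^n$ are such paths with $\pi_\sigma(\om^n)\in K$. Then $0\le\sigma(\om^n)-\sigma_n(\om)\le\delta_n$, so every cluster point of $\pi_\sigma(\om^n)$ equals $\pi_\sigma(\om)$. Since $K$ is compact and $h$ is continuous on $K$, \eqref{eq:usc} follows.

\emph{Step 2.} There are Borel sets $G_n\subset\Gamma_{\sigma_n}$ with $\bar P[\pi_{\sigma_n}\in G_n]=1$ such that, for all $y\in G_n$,
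\begin{equation}\label{eq:good}
\kappa_n(y)\in\cP(y),\qquad
E^{\kappa_n(y)}[m_{n+1}(\pi_{\sigma_{n+1}})]=m_n(y),\qquad
\kappa_n(y)[\pi_{\sigma_{n+1}}\in G_{n+1}]=1.
\end{equation}
To see this, let $G^0_n$ be the set where the first two properties hold. It is Borel by (A1). It has full measure by (A2) and the tower property, since $P_{n+1}=\bar P$ on $\cF_{\sigma_{n+1}}$. Define recursively
\[
G^{j+1}_n:=\{y\in G^j_n:\kappa_n(y)[\pi_{\sigma_{n+1}}\in G^j_{n+1}]=1\},
\]
and take $G_n:=\bigcap_jG^j_n$.

\emph{Step 3.} A point $y\notin\Gamma_\sigma$ belongs to finitely many $\Gamma_{\sigma_n}$. For such $y$, set $W(y):=\max\{m_n(y):y\in G_n\}$, with $\max\emptyset:=0$. On $\Gamma_\sigma$, set $W:=h$. Then $W\ge m_n$ on $G_n$. Define the bounded Borel reward
\[
X_s:=\eps s+W_s .
\]
Along each path, $W$ is nonnegative and vanishes except at the times $\sigma_n$ and $\sigma$. By \eqref{eq:usc}, the paths of $X$ are upper semicontinuous.

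We show that $Y(y)>X(y)$ whenever $y=(s,\om)\notin\Gamma_\sigma$ and $s<T$. If $y$ is in no $G_n$, then $Y(y)\ge\eps T>X(y)$. Otherwise, let $n$ be the largest index with $y\in G_n$ and $m_n(y)=W(y)$. If $\sigma_{n+1}(\om)=s$, then \eqref{eq:good} gives $y\in G_{n+1}$ and $m_{n+1}(y)=m_n(y)$, contrary to the choice of $n$. Thus $\sigma_{n+1}>s$ on all paths extending $y$, and by \eqref{eq:good},
\[
Y(y)\ge E^{\kappa_n(y)}[X_{\sigma_{n+1}}]>\eps s+m_n(y)=X(y).
\]
Consequently $\tau^*_t\in\{\sigma,T\}$ on every path, and $X_{\tau^*_t}\le\eps T+h(\pi_\sigma)\le\eps T+\xi$. On the other hand,
\[
Y(z)\ge E^{P_0}[X_{\sigma_0}]\ge E^{\bar P}[m_0(\pi_{\sigma_0})]=E^{\bar P}[h(\pi_\sigma)].
\]
By \eqref{eq:gap}, $Y(z)>\cE_z[X_{\tau^*_t}]$, so (b) fails. \qed

\subsection{Counterexamples}

In all the examples $d=1$. The first shows that some condition on chains is needed even for Lipschitz rewards.

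\begin{eg}
Let $T=2$, and let $\cP_t$ consist of the Dirac masses at the paths that vanish on $[0,t]$ and then have slope $\pm1$, with finitely many changes of slope. Then $\cP_t\subset\cP^1_t$, and (P2), (P3) and (A1)--(A3) hold. Define
\[
p_s(\om):=\max_{0\le u\le s}\Big(|\om_s-\om_u|-\frac{s-u}2\Big),\qquad X_s:=-|s-1|-4(p_s\wedge1).
\]
The reward is bounded and Lipschitz on $\Lambda$. Along a path charged by $\cP_0$, we have $0<p_s\le1$ for $s>0$. If this path is frozen at time $s\in(0,2)$, then $p_{s+u}=(p_s-u/2)^+$, so $X_{s+u}\ge X_s+u$ for small $u>0$. The frozen path is a uniform limit of admissible continuations, and therefore $Y_s>X_s$. Similarly $Y_0=0>X_0$, by approximating the zero path and stopping at time $1$. Hence $\tau^*_0=2$ q.s., and $\cE[X_{\tau^*_0}]\le-1<Y_0$.
\end{eg}

\begin{eg}\label{eg:nomeasure}
An optimal measure need not exist, even in Theorem \ref{thm:exit} with a Lipschitz reward and a convex domain. Take $T=3$, $\cP_t=\cP_t^1$, $X_s:=(\max_{u\le s}B_u-B_s)\wedge2$, and let $H$ be the exit time of $B$ from $(-1,1)$. Then $\wh X<2$ everywhere. Moving at unit speed up to $1-\delta$ and then down to $-1+\delta$ shows that $\wh Y_0=2$.
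\end{eg}

\begin{eg}\label{eg:germ}
The distinctions between parts (ii), (iii) and (iv) of Theorem \ref{thm:main} cannot be removed. Let $T=2$ and $\gamma_s:=s$. Let $\cP(0,0)$ consist of $\frac12(\delta_\gamma+\delta_{-\gamma})$. For $t>0$, let $\cP(t,\om)$ consist of the Dirac mass at the path continuing with slope $\operatorname{sign}(\om_t)$. Conditions (A1)--(A4) hold. Every $\tau\in\cT$ is either identically zero or everywhere positive.

For $X=B$, we have $Y_0=1$, $\tau^*_0(\gamma)=2$ and $\tau^*_0(-\gamma)=0$. Thus $\cE[X_{\tau^*_0}]=Y_0$, as asserted in (iii). However, $Y_{\tau^*_0}\ne X_{\tau^*_0}$ on $-\gamma$, and no element of $\cT$ is optimal.

For $X=B\one_{\{B\ge0\}}-\one_{\{B<0\}}$, whose paths are upper semicontinuous, $\tau^*_0$ takes the same values on $\pm\gamma$. Now $Y_0=\frac12<1=\cE[X_{\tau^*_0}]$, so the inequality in (ii) can be strict.
\end{eg}

\end{document}
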